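# A short proof of one-step consistency for probabilistic PCA on tensors

Claude

*Autonomous unpublished manuscript*

**Abstract.** Tensor probabilistic PCA describes a random tensor as a Tucker transform of a Gaussian core, observed in white noise. Zhen and Zwiernik (2025) showed that one step of a rank-truncated power iteration estimates its factors, with an explicit finite-sample error. We give a short proof of this theorem, including the concentration inequality behind it, with smaller constants and a weaker condition on the initializer. The error bound comes from comparing two values of a linear function. The concentration bound comes from Jensen's inequality on a product of balls. We also shorten the proof of identifiability and correct the statement on maximum likelihood estimation from one observation.

## 1 Introduction

A multiway array usually has far more entries than there are observations, so its covariance can be estimated only under structural assumptions. A natural assumption is that the signal has one low-rank factor in each mode.

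**From PPCA to one-step estimation.** Zhen and Zwiernik (2025), cited below as ZZ, extend the probabilistic PCA of Tipping and Bishop (1999) to Gaussian tensors with covariance
$$\Sigma=B_1\otimes\cdots\otimes B_r+\sigma^2\mathbb I,$$
where each $B_k$ is positive semidefinite (PSD) of low rank. Their principal estimation result (ZZ, Theorem 5.5) says that one power iteration on the sample covariance recovers the normalized $B_k$, even from a poor initializer. A concentration inequality (ZZ, Theorem 5.3) supplies its noise level. Our main purpose is to simplify the proof of this guarantee, both parts included.

**Related work.** The proof in ZZ is the only one we know. Its probabilistic part uses nets, as Tomioka and Suzuki (2014) do for random tensors. Its deterministic part is a perturbation analysis of eigenvalue truncation. We keep several elementary ingredients from ZZ and prove them again: the three-term splitting of the sample covariance with the loadings factored out, the positivity of the iterates, and the use of spectral expansions and rank counts to bound the noise.

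The two devices that replace the rest have precedents. Journée et al. (2010) treat a power step as the maximization of a linear function, and Yi and Neykov (2020) study power iterations projected on convex cones. Comparing a maximizer with the truth is the standard basic inequality of M-estimation. Azaïs, Dalmao and De Castro (2026) combine it with a reduction to rank one for the maximum likelihood estimator (MLE) of a spiked tensor.

Our averaging lemma is an elementary instance of the PAC-Bayesian method. That method has been applied to random matrices and tensors, with Gaussian-type smoothing, by Zhivotovskiy (2024), Aden-Ali (2025) and Patarusau et al. (2025). We average over a shrunken copy of a convex body, an idea from Blum and Kalai (1999). For a moment approach to tensor norms, see Dartois and McKenna (2026).

**Why is the proof simpler?** For concentration, ZZ use covering numbers, an expansion into $2^{2r}$ terms, a calculus estimate of the net size, a Hanson–Wright inequality with a refined constant, and a separate tail argument for the cross term. We use Jensen's inequality and the moment generating function of $\chi^2_1$, and one lemma covers all three terms. For the iteration, ZZ follow the error through contraction, truncation and normalization. We observe that the output maximizes a linear function over a set containing the truth, and the bound follows in one line.

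**Main contributions.** *First*, we prove the concentration and one-step theorems at full strength (Theorems 5.2 and 5.3). The concentration bound improves by the factor $5/6$ and the angle bound by the factor $1/2$. *Second*, we prove identifiability without matching eigenvectors (Theorem 3.1). *Third*, we show that the single-sample existence claim for the MLE is false as stated, and prove the exact criterion (Theorem 4.1).

Section 2 sets up notation. Sections 3 and 4 treat the model and its likelihood. Section 5 states the main theorem and Section 6 concludes. The complete proof of the main theorem consists of Lemma 2.1, Lemma 5.1 and Appendix A.

## 2 Tensor spaces and notation

Fix $r\ge2$ and $1\le m_k\le n_k$ for $k=1,\dots,r$. Put
$$\mathbb U=\mathbb R^{m_1}\otimes\cdots\otimes\mathbb R^{m_r},\qquad \mathbb V=\mathbb R^{n_1}\otimes\cdots\otimes\mathbb R^{n_r},\qquad m=\prod_k m_k,\qquad n=\prod_k n_k .$$
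Linear maps carry the inner product $\langle \mathsf F,\mathsf G\rangle=\operatorname{tr}(\mathsf F^*\mathsf G)$, the Frobenius norm $\|\cdot\|_F$ and the operator norm $\|\cdot\|$. For tensors $X,Y$, we write $XY^*$ for the map $T\mapsto\langle Y,T\rangle X$.

The *Tucker map* $H_1\otimes\cdots\otimes H_r$ sends $v_1\otimes\cdots\otimes v_r$ to $H_1v_1\otimes\cdots\otimes H_rv_r$. Inner products, ranks and both norms of Tucker maps factor over the modes. A Tucker map with PSD factors is PSD.

The *multilinear spectral norm* of a map between order-$r$ tensor spaces is
$$\|\mathsf T\|_{\rm ml}=\max_{\|u_k\|,\|v_k\|\le1}\big\langle \mathsf T(u_1\otimes\cdots\otimes u_r),\,v_1\otimes\cdots\otimes v_r\big\rangle .$$
It is invariant under adjoints, and $\|\mathbb I\|_{\rm ml}=1$. A Tucker map $\mathsf G$ and its adjoint send outer products to outer products, so
$$\|\mathsf G\mathsf T\|_{\rm ml}\le\|\mathsf G\|\,\|\mathsf T\|_{\rm ml},\qquad \|\mathsf T\mathsf G\|_{\rm ml}\le\|\mathsf G\|\,\|\mathsf T\|_{\rm ml}.\tag{1}$$

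**Lemma 2.1.** *For a linear map $\Phi$ on $\mathbb V$ and symmetric matrices $H_k\in\mathbb R^{n_k\times n_k}$,*
$$|\langle\Phi,H_1\otimes\cdots\otimes H_r\rangle|\le\|\Phi\|_{\rm ml}\prod_{k=1}^r\sqrt{\operatorname{rank}H_k}\;\|H_k\|_F .$$

*Proof.* Diagonalizing each $H_k$ writes $H_1\otimes\cdots\otimes H_r$ as a linear combination of maps $uu^*$, with $u$ an outer product of unit vectors. Each satisfies $|\langle\Phi,uu^*\rangle|\le\|\Phi\|_{\rm ml}$. The absolute values of the coefficients sum to $\prod_k\sum_j|\lambda_j(H_k)|$. Apply Cauchy–Schwarz to each factor. ∎

## 3 Tensor probabilistic PCA

### 3.1 Model setup

Let $A_k\in\mathbb R^{n_k\times m_k}$ and $\mathsf F=A_1\otimes\cdots\otimes A_r$. The model is
$$X=\mathsf F(\nu+Z)+\sigma W,$$
where $\nu\in\mathbb U$ and $\sigma\ge0$, and $Z\in\mathbb U$ and $W\in\mathbb V$ are independent standard Gaussian tensors. With $B_k=A_kA_k^\top$, the tensor $X$ is Gaussian with mean $\mu=\mathsf F\nu$ and covariance
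$$\Sigma=\mathsf K+\sigma^2\mathbb I,\qquad \mathsf K=\mathsf F\mathsf F^*=B_1\otimes\cdots\otimes B_r .$$

### 3.2 Model identifiability

ZZ impose three conditions.

1. Each $A_k$ equals $U_k\Lambda_k^{1/2}$, where $B_k=U_k\Lambda_kU_k^\top$ is the spectral decomposition with $m_k$ terms.
2. $\|B_1\|_F=\cdots=\|B_r\|_F$.
3. Either $m<n$, or at least two of the $B_k$ are not multiples of the identity.

In the first condition one decomposition must be fixed for each $B_k$, as ZZ do implicitly. Otherwise even the sign of $A_k$ is undetermined.

**Theorem 3.1** (ZZ, Theorem 3.6). *Under conditions 1–3, the law of $X$ determines $\sigma^2$ and $A_1,\dots,A_r$. It also determines $\nu$ when every $A_k$ has full column rank.*

*Proof.* Two parameter sets with the same law satisfy $\mathsf K+t\mathbb I=\mathsf K'$, where $t=\sigma^2-\sigma'^2$. If $m<n$, both $\mathsf K$ and $\mathsf K'$ have smallest eigenvalue $0$, so $t=0$.

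Otherwise, say $B_1$ and $B_2$ are nonscalar. No $B_k$ vanishes, by condition 2, so $\mathsf Q=B_2\otimes\cdots\otimes B_r$ is nonscalar. Rearranging the entries of $\mathsf K+t\mathbb I=\mathsf K'$ gives
$$\operatorname{vec}(B_1)\operatorname{vec}(\mathsf Q)^\top+t\operatorname{vec}(I_{n_1})\operatorname{vec}(I_{n/n_1})^\top=\operatorname{vec}(B_1')\operatorname{vec}(\mathsf Q')^\top .$$
For $t\neq0$ the left side has rank two, while the right side has rank at most one. Again $t=0$.

Thus $\mathsf K=\mathsf K'$ and $\|B_k\|_F=\|\mathsf K\|_F^{1/r}=\|B_k'\|_F$. If $\mathsf K\ne0$, tracing out all modes but the $k$-th gives a positive multiple of both $B_k$ and $B_k'$. In every case, therefore, $B_k=B_k'$, and so $A_k=A_k'$. Full column ranks make $\mathsf F$ injective, so that $\mu$ determines $\nu$. ∎

## 4 Maximum likelihood estimator

Theorem 4.4 of ZZ asserts that if $m<n$, the MLE from one observation exists almost surely. This needs a stronger condition on the dimensions and a restriction on the mean. Like ZZ, we work with the distance from the observation to the Tucker variety.

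**Theorem 4.1.** *Let $m<n$, and let $X$ be one observation from the model with $\sigma>0$.*

*(i) With $\nu$ fixed at $0$, the MLE exists almost surely if $m_k<\min\{n_k,n/n_k\}$ for some $k$. Otherwise it never exists.*

*(ii) With $\nu$ free, the MLE never exists.*

*Proof.* Since $m<n$, a density requires $\sigma>0$. We must minimize
$$L=\log\det\Sigma+\langle X-\mu,\Sigma^{-1}(X-\mu)\rangle .$$
Let $\mathcal T$ be the union of the images of all the maps $\mathsf F$. It is the closed set of tensors whose $n_k\times(n/n_k)$ flattening has rank at most $m_k$ for each $k$. Put $d=\operatorname{dist}(X,\mathcal T)$. Under the condition in (i), a nonzero polynomial (a minor) vanishes on $\mathcal T$, so $d>0$ almost surely. Otherwise $\mathcal T=\mathbb V$ and $d=0$.

If $d=0$, choose $\mathsf F$ with $X\in\operatorname{Im}\mathsf F$, take $\nu=0$ and let $\sigma\to0$. The quadratic term stays bounded and $\det\Sigma\to0$. Thus $L$ is unbounded below in both models.

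Now let $d>0$. The space $\operatorname{Im}\mathsf F$ contains $\mu$, and $\Sigma$ acts as $\sigma^2\mathbb I$ on its orthogonal complement. Hence
$$L\ \ge\ n\log\sigma^2+\frac{d^2}{\sigma^2}+\log\Big(1+\frac{\|\mathsf K\|}{\sigma^2}\Big).\tag{2}$$
On a sublevel set of $L$, this confines $\sigma^2$ to a compact subset of $(0,\infty)$ and bounds $\|\mathsf K\|$. We may rescale the factors so that $\|A_k\|=\|\mathsf K\|^{1/(2r)}$ for all $k$. For $\nu=0$ the sublevel sets are then compact, which proves (i).

For (ii), put $L_*=n\log(d^2/n)+n$. If $\mathsf K\ne0$, then (2) gives $L>L_*$. If $\mathsf K=0$, then $\mu=0$ and $L\ge n\log(\|X\|_F^2/n)+n>L_*$. Here $d<\|X\|_F$ because $\mathcal T$ contains every tensor with one nonzero entry. Finally, let $\mathsf F\nu$ be a point of $\mathcal T$ nearest to $X$, and let $\sigma^2=d^2/n$. Replacing $(A_1,\nu)$ by $(sA_1,\nu/s)$ and letting $s\to0$ gives $L\to L_*$. So the infimum is not attained. ∎

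**Example 4.2.** Take $(n_1,n_2)=(3,2)$ and $(m_1,m_2)=(2,2)$. Then $m<n$, but every $3\times2$ matrix lies in $\mathcal T$. The likelihood is unbounded even when $\nu=0$.

## 5 Rank-1 power iteration algorithm

From now on $\nu=0$ and every $B_k$ is nonzero. Given independent observations $X_i=\mathsf FZ_i+\sigma W_i$, $i=1,\dots,N$, set
$$\mathsf S_N=\frac1N\sum_{i=1}^NX_iX_i^*,\qquad \beta_k=\frac{B_k}{\|B_k\|_F},\qquad \omega=\prod_{k=1}^r\|B_k\|_F .$$
Then
$$\mathsf S_N=\omega\,\beta_1\otimes\cdots\otimes\beta_r+\Phi,\qquad \Phi=\sigma^2\mathbb I+\mathsf S_N-\Sigma.\tag{3}$$

### 5.1 The iteration as a maximization

Let $\mathcal C_k$ be the set of PSD $n_k\times n_k$ matrices of rank at most $m_k$ and Frobenius norm one. Note that $\beta_k\in\mathcal C_k$. Given initializers $C_k\in\mathcal C_k$, define $\tilde B_k$ by
$$\langle\tilde B_k,H\rangle=\langle\mathsf S_N,\ C_1\otimes\cdots\otimes C_{k-1}\otimes H\otimes C_{k+1}\otimes\cdots\otimes C_r\rangle\quad\text{for all }H.\tag{4}$$
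The right side is unchanged when $H$ is transposed, and is nonnegative when $H$ is PSD. Hence $\tilde B_k$ is symmetric and PSD. One step of Algorithm 1 of ZZ, written without vectorization, returns
$$\hat\beta_k=\frac{\operatorname{Eig}_{m_k}(\tilde B_k)}{\|\operatorname{Eig}_{m_k}(\tilde B_k)\|_F},\qquad \hat\omega=\langle\mathsf S_N,\hat\beta_1\otimes\cdots\otimes\hat\beta_r\rangle .$$
Here $\operatorname{Eig}_{m_k}$ retains the $m_k$ leading terms of a spectral decomposition, with ties broken arbitrarily.

**Lemma 5.1.** *If $\tilde B_k\ne0$, then $\hat\beta_k$ lies in $\mathcal C_k$ and maximizes $\langle\tilde B_k,\cdot\rangle$ over $\mathcal C_k$.*

*Proof.* The trace inequality of von Neumann (1937) states, for PSD matrices with decreasingly ordered eigenvalues, that $\langle P,Q\rangle\le\sum_j\lambda_j(P)\lambda_j(Q)$. Together with Cauchy–Schwarz, it gives for $C\in\mathcal C_k$
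$$\langle\tilde B_k,C\rangle\le\Big(\sum_{j\le m_k}\lambda_j(\tilde B_k)^2\Big)^{1/2}=\langle\tilde B_k,\hat\beta_k\rangle .$$
That $\hat\beta_k\in\mathcal C_k$ is immediate from $\tilde B_k$ being PSD and nonzero. ∎

### 5.2 Concentration

Let $h(x)=\max\{x,\sqrt x\}$ and fix $\delta_1,\delta_2,\delta_3\in(0,1)$. Put
$$D_1=2\sum_kn_k,\qquad D_2=2\sum_km_k,\qquad D_3=\sum_k(n_k+m_k),\qquad a_j=\frac{D_j\log(10r)+\log(1/\delta_j)}N .$$
The thresholds of ZZ are
$$t_1=2\sigma^2h(\alpha_1),\qquad t_2=2\|\mathsf F\|^2h(\alpha_2),\qquad t_3=4\sigma\|\mathsf F\|\,h(\alpha_3),$$
where $\alpha_1=a_1/0.145$, $\alpha_2=a_2/0.145$, $\alpha_3=3a_3$ and $\|\mathsf F\|=\prod_k\|A_k\|$.

**Theorem 5.2.** *With probability at least $1-\delta_1-\delta_2-\delta_3$,*
$$\|\mathsf S_N-\Sigma\|_{\rm ml}\le\tfrac56\,(t_1+t_2+t_3).$$

Theorem 5.3 of ZZ is the same statement without the factor $5/6$. This theorem and the next are proved in Appendix A.

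### 5.3 One-step consistency

Let $\theta_k^{(0)}$ and $\theta_k^{(1)}$ be the angles that $C_k$ and $\hat\beta_k$ make with $\beta_k$.

**Theorem 5.3** (Main theorem). *Suppose that $\|\Phi\|_{\rm ml}\le\psi$, that $\sin\theta_k^{(0)}\le\tau<1$ for all $k$, and that*
$$\eta:=\frac\psi\omega\,\frac{\sqrt m}{(1-\tau^2)^{(r-1)/2}}<1 .$$
*Then the step is well defined, and for every $k$*
$$\sin\theta_k^{(1)}\le\|\hat\beta_k-\beta_k\|_F\le2\sqrt2\,\eta,\qquad \frac{|\hat\omega-\omega|}{\omega}\le4r\eta^2+\frac\psi\omega\sqrt m .$$
*For $\psi=\sigma^2+t_1+t_2+t_3$, the hypothesis $\|\Phi\|_{\rm ml}\le\psi$ holds with probability at least $1-\delta_1-\delta_2-\delta_3$.*

**Remark 5.4.** Theorem 5.5 of ZZ has $4\sqrt2\,\eta$ and $16r\eta^2$ in place of $2\sqrt2\,\eta$ and $4r\eta^2$. It assumes $\tau<\tau_1$, where $\tau_1$ is the larger root in $(0,1)$ of $x^2(1-x^2)^{r-1}=32m(\psi/\omega)^2$. That assumption gives
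$$32\eta^2=\tau_1^2\Big(\frac{1-\tau_1^2}{1-\tau^2}\Big)^{r-1}<1,$$
so it implies ours. Theorem 5.3 therefore contains their theorem.

## 6 Conclusion

The one-step guarantee rests on two facts. The normalized truncation scores at least as well as the true factor under a linear function. A multilinear form keeps most of its maximum when averaged over a small product of balls near the maximizer. Since the resulting bounds are smaller than the original ones, they can replace them wherever ZZ use them, in particular in the analysis of the loadings and the noise variance.

## Appendix A. Proofs for Section 5

Write $\operatorname{avg}_\Omega$ for the average over $\Omega$ with respect to Lebesgue measure.

**Lemma A.1.** *Let $f$ be a $2r$-linear form on $\mathbb R^{d_1}\times\cdots\times\mathbb R^{d_{2r}}$. Let $\Omega$ be the product of the closed unit balls and $D=\sum_jd_j$. Then*
$$\exp\Big(\tfrac45\max_\Omega f\Big)\le(10r)^D\operatorname{avg}_\Omega e^f .$$

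*Proof.* Let $x^*$ maximize $f$ on $\Omega$, so that $f(x^*)\ge0$, and let $\epsilon=1/(10r)$. The set $\Omega'=(1-\epsilon)x^*+\epsilon\Omega$ lies in $\Omega$ and occupies the fraction $\epsilon^D$ of its volume. A uniform point of $\Omega'$ has $2r$ independent components with means $(1-\epsilon)x_j^*$. By multilinearity and Bernoulli's inequality,
$$\operatorname{avg}_{\Omega'}f=(1-\epsilon)^{2r}f(x^*)\ge\tfrac45f(x^*).$$
Jensen's inequality now gives $\operatorname{avg}_\Omega e^f\ge\epsilon^D\operatorname{avg}_{\Omega'}e^f\ge\epsilon^D\exp\big(\tfrac45f(x^*)\big)$. ∎

**Lemma A.2.** *Let $(\xi_i,\zeta_i)$, $i=1,\dots,N$, be i.i.d. pairs of standard Gaussian tensors of order $r$, whose $2r$ mode sizes sum to $D$. Suppose either that $\xi_i=\zeta_i$, and put $\kappa=2$, or that $\xi_i$ and $\zeta_i$ are independent, and put $\kappa=1$. For $\delta\in(0,1)$ let*
$$\mathsf T=\frac1N\sum_{i=1}^N\big(\xi_i\zeta_i^*-\mathbb E\,\xi_i\zeta_i^*\big),\qquad a=\frac{D\log(10r)+\log(1/\delta)}N .$$
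*Then $\|\mathsf T\|_{\rm ml}\le\frac54h(4\kappa a)$ with probability at least $1-\delta$.*

*Proof.* Fix unit tensors $u,v$. The variables $\langle\xi_i,v\rangle$ and $\langle\zeta_i,u\rangle$ are standard and jointly normal, and their correlation $\rho$ satisfies $1+|\rho|\le\kappa$. They have the joint law of $\sqrt{(1+\rho)/2}\,g_1\pm\sqrt{(1-\rho)/2}\,g_2$, with $g_1,g_2$ independent standard normal. Their centered product is thus distributed as
$$\tfrac{1+\rho}2(g_1^2-1)-\tfrac{1-\rho}2(g_2^2-1).$$
For $|s|\le\frac14$ we have $\mathbb Ee^{s(g_1^2-1)}=e^{-s}(1-2s)^{-1/2}\le e^{2s^2}$, because $-x-\log(1-x)\le x^2$ for $|x|\le\frac12$. Hence, for $0\le\lambda\le1/(2\kappa)$,
$$\mathbb E\exp\big(N\lambda\langle\mathsf Tu,v\rangle\big)\le e^{N(1+\rho^2)\lambda^2}\le e^{N\kappa\lambda^2}.$$
The final bound persists for $\|u\|_F,\|v\|_F\le1$, since the norms can be absorbed into $\lambda$.

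Apply Lemma A.1 to $f=N\lambda\langle\mathsf T(u_1\otimes\cdots\otimes u_r),v_1\otimes\cdots\otimes v_r\rangle$ and take expectations. By Fubini's theorem,
$$\mathbb E\exp\big(\tfrac45N\lambda\|\mathsf T\|_{\rm ml}\big)\le(10r)^De^{N\kappa\lambda^2}.$$
For $\lambda>0$, Markov's inequality gives $\frac45\|\mathsf T\|_{\rm ml}\le\kappa\lambda+a/\lambda$ with probability at least $1-\delta$. With $\lambda=\min\{1,\sqrt{4\kappa a}\}/(2\kappa)$, each of the two terms is at most $\frac12h(4\kappa a)$. ∎

**Proof of Theorem 5.2.** Let $\mathsf T_1,\mathsf T_2,\mathsf T_3$ be the maps of Lemma A.2 for the pairs $(W_i,W_i)$, $(Z_i,Z_i)$ and $(Z_i,W_i)$. Expanding $X_iX_i^*$ gives
$$\mathsf S_N-\Sigma=\sigma^2\mathsf T_1+\mathsf F\mathsf T_2\mathsf F^*+\sigma\big(\mathsf F\mathsf T_3+\mathsf T_3^*\mathsf F^*\big).$$
The three values of $4\kappa a$ are $1.16\,\alpha_1$, $1.16\,\alpha_2$ and $\frac43\alpha_3$. So, with probability at least $1-\delta_j$,
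$$\|\mathsf T_j\|_{\rm ml}\le\tfrac54h\big(\tfrac43\alpha_j\big)\le\tfrac53h(\alpha_j).$$
When all three bounds hold, (1) yields
$$\|\mathsf S_N-\Sigma\|_{\rm ml}\le\tfrac53\Big(\sigma^2h(\alpha_1)+\|\mathsf F\|^2h(\alpha_2)+2\sigma\|\mathsf F\|h(\alpha_3)\Big)=\tfrac56(t_1+t_2+t_3).\qquad∎$$

**Proof of Theorem 5.3.** The last assertion follows from (3) and Theorem 5.2. The rest is deterministic.

Fix $k$ and put $c=\omega\prod_{l\ne k}\langle\beta_l,C_l\rangle$. Inner products of PSD matrices are nonnegative, so $c\ge\omega(1-\tau^2)^{(r-1)/2}>0$ and $\psi\sqrt m\le c\eta$. By (3), (4) and Lemma 2.1, every symmetric $H$ satisfies
$$\big|\langle\tilde B_k,H\rangle-c\langle\beta_k,H\rangle\big|\le c\eta\sqrt{\operatorname{rank}(H)/m_k}\;\|H\|_F .\tag{5}$$
Taking $H=\beta_k$ gives $\langle\tilde B_k,\beta_k\rangle\ge c(1-\eta)>0$. Thus $\tilde B_k\neq0$ and the step is well defined.

Now take $H=\hat\beta_k-\beta_k$ and put $e_k=\|H\|_F$. Then $\operatorname{rank}H\le2m_k$, and $\langle\beta_k,H\rangle=-e_k^2/2$ because $\hat\beta_k$ and $\beta_k$ have norm one. Since $\beta_k\in\mathcal C_k$, Lemma 5.1 and (5) give
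$$0\ \le\ \langle\tilde B_k,\hat\beta_k-\beta_k\rangle\ \le\ -\tfrac c2\,e_k^2+\sqrt2\,c\eta\,e_k .$$
Hence $e_k\le2\sqrt2\,\eta$. Also $\sin\theta_k^{(1)}\le e_k$, since the sine is the distance from $\hat\beta_k$ to the line spanned by $\beta_k$.

Finally, by (3),
$$\hat\omega=\omega\prod_{k=1}^r\langle\beta_k,\hat\beta_k\rangle+\langle\Phi,\hat\beta_1\otimes\cdots\otimes\hat\beta_r\rangle .$$
Each factor $\langle\beta_k,\hat\beta_k\rangle=1-e_k^2/2$ lies in $[0,1]$, so the product differs from $1$ by at most $\sum_ke_k^2/2\le4r\eta^2$. By Lemma 2.1, the last term is at most $\psi\sqrt m$ in absolute value. Dividing by $\omega$ gives the bound on $\hat\omega$. ∎
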